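\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\np}{\medskip\noindent}
\newcommand{\point}[1]{\medskip\refstepcounter{subsection}\noindent{\bf \thesubsection. #1.} }
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Deo}{\bar{\Delta}}
\newcommand{\Ro}{\bar{R}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
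\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\pagestyle{plain}
\title{A uniform approach to Kostant roots of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dimitrov and Fioresi that the Kostant root spaces of a reductive Lie superalgebra are irreducible, that they multiply like ordinary root spaces, and that strings of Kostant roots are unbroken. The proof treats all types at once and uses no inner product. It rests on one observation: the roots of the centralizer of a self-commuting odd root vector form a parabolic set.
\end{abstract}

\maketitle

\section{Introduction}

\point{Background}
A toral subalgebra $\ft$ of a complex Lie algebra or superalgebra $\fg$ determines a weight decomposition
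\[
\fg=\fm\oplus\Big(\bigoplus_{\nu\in R}\fg_\nu\Big),\qquad
\fg_\nu=\{x\in\fg \mid [t,x]=\nu(t)x \text{ for all } t\in\ft\}.
\]
Here $\fm$ is the centralizer of $\ft$, and $R\subset\ft^*$ is the set of nonzero weights, called the {\it Kostant roots}. Choose a Cartan subalgebra $\fh\supset\ft$, and let $\Delta\subset\fh^*$ be the set of roots and $\pi:\fh^*\to\ft^*$ the restriction map. The roots of $\fm$ form the set $\Delta_\fm=\Delta\cap\ker\pi$, and $\fg_\nu$ is the sum of the root spaces of those $\alpha\in\Delta$ with $\pi(\alpha)=\nu$. We say that such roots {\it lie over} $\nu$.

\np
Suppose that $\ft$ is the whole center of $\fm$. For semisimple Lie algebras, Kostant \cite{Ko} showed that the $\fm$-modules $\fg_\nu$ are irreducible and that $R$ behaves much like a root system. Dimitrov and Fioresi \cite{DF1} proved the corresponding results for Lie superalgebras, and returned to them from a more conceptual point of view in \cite{DF2}. A recent application is Renforth's enumeration of ad-nilpotent ideals, \cite{Re}.

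\point{Reductive Lie superalgebras}
We work with the same class of superalgebras as \cite{DF1}.

\begin{definition}\label{def-red}
A Lie superalgebra $\fg=\fg_{\bar0}\oplus\fg_{\bar1}$ of finite dimension is {\it reductive} if it is a direct sum of ideals, each of which is an abelian Lie algebra, a simple Lie algebra, or one of
\begin{equation}\label{list}
\fsl(m|n)\ (m\neq n),\quad \fgl(m|m),\quad \fosp(m|2n),\quad \mathrm{D}(2,1;a),\quad \mathrm{G}(3),\quad \mathrm{F}(4).
\end{equation}
A subalgebra of $\fg_{\bar0}$ is {\it toral} if it is abelian and its action on $\fg$ is semisimple.
\end{definition}

\point{Main results}
Let $\fg$ be reductive and let $\ft$ be toral. The three statements below are the main theorems of \cite{DF1}. Our purpose is to simplify the proof of the last and hardest one. The first two come from the same preliminary lemma, and we prove them as well.

\begin{theorem}\label{main1}
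The centralizer $\fm$ is reductive.
\end{theorem}

\begin{theorem}\label{main2}
Suppose that $\ft=\fz(\fm)$. For a base $\Sigma$ of $\Delta$, the set $\pi(\Sigma)\setminus\{0\}$ is a base of $R$ exactly when $\Sigma$ contains a base of $\Delta_\fm$. Such $\Sigma$ exist, and all bases of $R$ are obtained from them in this way.
\end{theorem}

\begin{theorem}\label{main3}
Suppose that $\ft=\fz(\fm)$, and let $\mu,\nu\in R$.
\begin{enumerate}
\item[(i)] $\fg_\nu$ is an irreducible $\fm$-module.
\item[(ii)] If $\mu+\nu\in R$, then $[\fg_\mu,\fg_\nu]=\fg_{\mu+\nu}$.
\item[(iii)] If $\mu+k\nu\in R$ with $k\in\ZZ_{>0}$, then $\mu+j\nu\in R\cup\{0\}$ for $j=0,\dots,k$.
\end{enumerate}
\end{theorem}

\np
In \cite{DF1} the conclusion of (iii) is written with $R$ in place of $R\cup\{0\}$. The value $0$ has to be allowed, as the case $\mu=-\nu$, $k=2$ shows.

\point{Approach}
Kostant's argument depends on the positive definiteness of the Killing form on the real span of the roots, which is lost for superalgebras. Both earlier treatments get around this type by type. In \cite{DF1}, part (i) combines a theorem on minuscule weights, a study of graphs attached to root systems, a comparison with the Kostant roots of the classical Lie algebras, and direct verifications for $\mathrm{D}(2,1;a)$, $\mathrm{G}(3)$ and $\mathrm{F}(4)$. Part (ii) requires an induction that ends with an inspection of $\mathrm{E}_8$. The simplest earlier route we know is that of \cite{DF2}. It develops a theory of generalized root systems in Euclidean space, of their quotients, and of the fibers of the quotient maps. It then identifies the root system of each superalgebra with a quotient of an ordinary root system, \cite[Theorem 4.7]{DF2}. For instance, $\mathrm{F}(4)$ and $\mathrm{G}(3)$ come from $\mathrm{E}_7$ and $\mathrm{E}_8$.

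\np
We need only one consequence of positive definiteness:
\begin{quote}
{\it if a list of roots has sum zero, then each member of the list can be added to another member to give a root or zero.}
\end{quote}
This is familiar for ordinary root systems, cf.\ \cite[VI, \S1.6]{Bo} and \cite[Lemma 3.1]{So}. We show in Lemma \ref{zero} that it has a direct proof for superalgebras. If the given member is non-isotropic, the representation theory of $\fsl_2$ applies. If it is isotropic, with root vector $e$, then $(\ad e)^2=0$, and this forces the roots of the centralizer of $e$ to form a parabolic set. Choosing a shortest relation among roots then gives Proposition \ref{lift}, from which all three parts of Theorem \ref{main3} follow. The only facts about superalgebras quoted in this proof are the standard properties (R1)--(R3) of ordinary roots listed below.

\np
Several steps have precedents. The description of parabolic sets in Lemma \ref{parabolic}, with the method of proof, is due to Bourbaki \cite[VI, \S1.7]{Bo} and, for superalgebras, to Dimitrov, Futorny and Grantcharov \cite[Section 2]{DFG}. We include a full proof. Corollary \ref{adapted} and Theorem \ref{main2} are deduced from it essentially as in \cite{DF1}. Shortening a relation by absorbing one root into another is a standard device, used for example in \cite{So} and \cite{DF2}, and the last step in the proof of (i) is Kostant's. The new ingredient is the isotropic case of Lemma \ref{zero}. The nearest statement we know is \cite[Lemma 7.6.1]{ES}, which says that $[e,\fg]_{\bar0}$ is solvable.

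\point{Structure and contents}
Section \ref{sec-red} describes parabolic sets and proves Theorem \ref{main1}, and Section \ref{sec-bases} proves Theorem \ref{main2}. Sections \ref{sec-sums} and \ref{sec-proof} prove Theorem \ref{main3}. They do not use the other two theorems and can be read right after Corollary \ref{adapted}.

\point{Notation and conventions}
\begin{itemize}
\item[-] We work over $\CC$. The center of $\fm$ is $\fz(\fm)$, and $\fh$ is a Cartan subalgebra of the reductive Lie algebra $\fg_{\bar0}$ with $\ft\subset\fh$.
\item[-] Weight spaces for $\fh$ are written $\fg^\alpha$, to distinguish them from the spaces $\fg_\nu$.
\item[-] We put $\Deo=\Delta\cup\{0\}$ and $\Ro=R\cup\{0\}$, so that $\pi(\Deo)=\Ro$.
\item[-] $\langle X\rangle$ is the linear span of $X$ and $\ZZ X$ is the group generated by $X$.
\item[-] A {\it base} of a set $X$ of vectors is a linearly independent subset in terms of which each element of $X$ has integer coordinates, either all $\geq0$ or all $\leq0$.
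\end{itemize}

\section{Reductive superalgebras}\label{sec-red}

\np
We use the following properties of the root decomposition.
\begin{enumerate}
\item[(R1)] $\fg^0=\fh$, $\Delta=-\Delta$, and $\dim\fg^\alpha=1$ for $\alpha\in\Delta$.
\item[(R2)] For $\alpha,\beta\in\Delta$, the bracket $[\fg^\alpha,\fg^\beta]$ is nonzero exactly when $\alpha+\beta\in\Deo$.
\item[(R3)] There is a linearly independent set $\Sigma\subset\Delta$, no two elements of which differ by a root, such that $\fh$ and the spaces $\fg^{\pm\gamma}$, $\gamma\in\Sigma$, generate $\fg$.
\end{enumerate}
They are classical for Lie algebras. For the simple superalgebras in \eqref{list} see \cite[\S2.5]{Ka}, in particular Proposition 2.5.5 there. For $\fgl(m|m)$ they are read off from the matrix units, and they clearly pass to direct sums. From (R1) and (R2) we get
\begin{equation}\label{bracket}
[\fg^\alpha,\fg^\beta]=\fg^{\alpha+\beta}\qquad\text{whenever }\alpha,\beta\in\Deo\text{ and }\alpha+\beta\in\Delta.
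\end{equation}

\np
Call any set $\Sigma$ as in (R3) a {\it generating base}. Let $\fn^\pm$ be the subalgebra generated by the spaces $\fg^{\pm\gamma}$, $\gamma\in\Sigma$. Since $[\fg^{\gamma},\fg^{-\gamma'}]\subset\fh$ for $\gamma,\gamma'\in\Sigma$, the Jacobi identity shows that $\fn^-+\fh+\fn^+$ is stable under the generators of $\fg$, and so equals $\fg$. Thus $\Sigma$ is indeed a base of $\Delta$, and its set $\Delta^+$ of positive roots satisfies
\begin{equation}\label{chain}
\Delta^+\setminus\Sigma\ \subset\ \Delta^++\Sigma.
\end{equation}

\np
A set $P\subset\Delta$ is {\it parabolic} if $(P+P)\cap\Delta\subset P$ and $P\cup-P=\Delta$.

\begin{lemma}[\cite{Bo}, \cite{DFG}]\label{parabolic}
If $P$ is parabolic, then $P=\Delta^+\cup(\Delta\cap\ZZ I)$ for some generating base $\Sigma$ and some $I\subset\Sigma$. Consequently $P=\{\beta\in\Delta\mid f(\beta)\geq0\}$ for a homomorphism $f:\ZZ\Delta\to\ZZ$.
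\end{lemma}

\begin{proof}
Take a generating base $\Sigma$ with the fewest positive roots outside $P$, and suppose that some $\gamma\in\Sigma$ is not in $P$. For $\beta\in\Sigma\setminus\{\gamma\}$, let $\beta'$ be the last term of the longest unbroken sequence of roots $\beta,\beta+\gamma,\beta+2\gamma,\dots$. The roots $\beta'$ and $-\gamma$ form a linearly independent set $\Sigma'$. No two of them differ by a root: $\beta'+\gamma\notin\Delta$ by construction, and $\beta_1'-\beta_2'$ has coordinates of both signs when $\beta_1\neq\beta_2$. By \eqref{bracket}, the spaces $\fg^{\pm\beta}$ are recovered from $\fg^{\pm\beta'}$ by bracketing with $\fg^{\mp\gamma}$. So $\Sigma'$ is a generating base.

\np
As $\beta'\equiv\beta$ modulo $\gamma$, only multiples of $\gamma$ change sign when we pass to $\Sigma'$. By \eqref{chain}, the roots that become positive are $-\gamma,\dots,-s\gamma$ for some $s\geq1$, and they lie in $P$ because $-\gamma$ does. Since $\gamma$ becomes negative, this contradicts the choice of $\Sigma$. Hence $\Sigma\subset P$, and $\Delta^+\subset P$ by \eqref{chain}.

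\np
Put $I=\Sigma\cap-P$. Suppose that $\beta=\beta_1+\beta_2$, with all three roots positive. Then $-\beta\in P$ if and only if $-\beta_1,-\beta_2\in P$, because $-\beta_1=-\beta+\beta_2$ and $-\beta_2=-\beta+\beta_1$. By \eqref{chain} and induction on height, a negative root is therefore in $P$ if and only if it is in $\ZZ I$. Finally, let $f$ be $0$ on $I$ and $1$ on $\Sigma\setminus I$.
\end{proof}

\begin{corollary}\label{adapted}
Order $\ft^*$ lexicographically with respect to any real basis.
\begin{enumerate}
\item[(i)] There are a generating base $\Sigma$ and a subset $I\subset\Sigma$ such that $\Delta_\fm=\Delta\cap\ZZ I$ and $\pi(\gamma)\geq0$ for all $\gamma\in\Sigma$.
\item[(ii)] If $\ft=\fz(\fm)$, then $\ker\pi=\langle\Delta_\fm\rangle$ and $\ZZ\Delta\cap\ker\pi=\ZZ\Delta_\fm$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Apply Lemma \ref{parabolic} to $P=\{\beta\in\Delta\mid\pi(\beta)\geq0\}$, for which $P\cap-P=\Delta_\fm$.

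\np
(ii) The center of $\fm$ lies in $\fg^0=\fh$, so it is the common kernel of the roots in $\Delta_\fm$. Hence $\ker\pi=\langle\Delta_\fm\rangle=\langle I\rangle$. Since $\Sigma$ is linearly independent, $\ZZ\Sigma\cap\langle I\rangle=\ZZ I$.
\end{proof}

\np
The rest of this section concerns only Theorem \ref{main1}. Its conclusion refers to the list \eqref{list}, so, like \cite{DF1}, we need to recognize the members of that list. Let $A=(a_{ij})$ be an $r\times r$ matrix. A Lie superalgebra is {\it contragredient with matrix $A$} if the following conditions hold.
\begin{itemize}
\item[-] It is generated by an even abelian subalgebra $\fh'$ of dimension $r+\operatorname{corank}A$ and pairs $e_i,f_i$ of vectors of equal parity and of $\fh'$-weights $\gamma_i,-\gamma_i$, where $1\leq i\leq r$.
\item[-] $[e_i,f_j]=\delta_{ij}h_i$ with $h_i\in\fh'$ and $\gamma_j(h_i)=a_{ij}$, and each of the families $(\gamma_i)$, $(h_i)$ is linearly independent.
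\item[-] Every nonzero ideal has nonzero intersection with $\fh'$.
\end{itemize}
Suppose that $A$ is symmetric and indecomposable and that $a_{ii}\neq0$ whenever $e_i$ is even. Then Kac's classification says that such a superalgebra, if finite dimensional, is a simple Lie algebra or appears in \eqref{list}; see \cite[\S2.5]{Ka} and \cite{Se}. We also use that $\fg$ has a nondegenerate even invariant supersymmetric form, \cite{Ka}. It is nondegenerate on $\fh$, and $[\fg^\alpha,\fg^{-\alpha}]$ is spanned by the vector $h_\alpha\in\fh$ dual to $\alpha$.

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Take $I\subset\Sigma$ as in Corollary \ref{adapted}(i). By \eqref{bracket} and \eqref{chain}, $\fm$ is generated by $\fh$ and the spaces $\fg^{\pm\gamma}$, $\gamma\in I$. Split $I$ into pairwise orthogonal subsets $I_1,\dots,I_l$ with indecomposable Gram matrices $A_1,\dots,A_l$. If $\gamma$ and $\gamma'$ lie in different subsets, then $[\fg^{-\gamma},[\fg^\gamma,\fg^{\gamma'}]]=0$, so $\gamma+\gamma'\notin\Delta$ by \eqref{bracket}. Thus the spaces $\fg^{\pm\gamma}$ commute with the spaces $\fg^{\pm\gamma'}$.

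\np
The spaces $U_j=\langle h_\gamma\mid\gamma\in I_j\rangle$ are independent and pairwise orthogonal. Write $U_j=N_j\oplus W_j$, where $N_j$ is the radical of the form on $U_j$, and choose a basis of each $N_j$. Inside the nondegenerate space $(\bigoplus_jW_j)^\perp$, complete these basis vectors to pairwise orthogonal hyperbolic planes. Adding to $W_j$ the planes that come from $N_j$, we get pairwise orthogonal nondegenerate spaces $\fh_j\supset U_j$ of dimension $|I_j|+\operatorname{corank}A_j$. Let $\fa$ be the orthogonal complement of their sum in $\fh$.

\np
The roots in $I_j$ vanish on $\fa$ and on $\fh_i$ for $i\neq j$, so they remain independent on $\fh_j$. The spaces $\fh_j$ and $\fg^{\pm\gamma}$, $\gamma\in I_j$, generate the subalgebra
\[
\fm_j=\fh_j\oplus\Big(\bigoplus_{\alpha\in\Delta\cap\ZZ I_j}\fg^\alpha\Big),
\]
and $\fm=\fa\oplus\fm_1\oplus\dots\oplus\fm_l$ is a direct sum of ideals. A nonzero ideal of $\fm_j$ is $\fh$-stable, and if it contains $\fg^\alpha$ it contains $h_\alpha$. So it meets $\fh_j$, and $\fm_j$ is contragredient with matrix $A_j$. Finally, $\gamma(h_\gamma)\neq0$ for even $\gamma$ because $\fg_{\bar0}$ is reductive. Hence each $\fm_j$ is a simple Lie algebra or appears in \eqref{list}.
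\end{proof}

\section{Bases}\label{sec-bases}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Let $\Sigma$ be any base of $\Delta$, and put $J=\Sigma\cap\Delta_\fm$. Every element of $R$ is an integer combination of $\pi(\Sigma)\setminus\{0\}=\pi(\Sigma\setminus J)$ with coefficients of one sign. So this set is a base of $R$ exactly when it is linearly independent.

\np
If $\Sigma$ contains a base of $\Delta_\fm$, then $\ker\pi=\langle J\rangle$ by Corollary \ref{adapted}(ii), and independence follows. Conversely, assume independence and let $\sum_{\gamma\in\Sigma}c_\gamma\gamma\in\Delta_\fm$. Then $\sum_{\gamma\notin J}c_\gamma\pi(\gamma)=0$. As the $c_\gamma$ have one sign, $c_\gamma=0$ for all $\gamma\notin J$. Thus $J$ is a base of $\Delta_\fm$.

\np
Corollary \ref{adapted}(i) provides a base $\Sigma$ containing a base of $\Delta_\fm$, and hence a base $S'=\pi(\Sigma)\setminus\{0\}$ of $R$ whose elements are positive in the chosen order. Given any base $S$ of $R$, define that order by a real basis of $\ft^*$ containing $S$. Then $S$ and $S'$ both freely generate the additive monoid generated by the positive elements of $R$. Each is the set of indecomposable elements of this monoid, so $S=S'$.
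\end{proof}

\section{Sums of roots}\label{sec-sums}

\np
The next lemma takes the place of a positive definite form.

\begin{lemma}\label{zero}
If $\alpha,\beta_1,\dots,\beta_n\in\Delta$ and $\alpha+\beta_1+\dots+\beta_n=0$, then $\alpha+\beta_i\in\Deo$ for some $i$.
\end{lemma}

\begin{proof}
Let $e$ span $\fg^\alpha$ and put
\[
P=\{\beta\in\Delta\mid[e,\fg^\beta]=0\}=\{\beta\in\Delta\mid\alpha+\beta\notin\Deo\},
\]
the two descriptions being equivalent by (R2). It suffices to find a homomorphism $f:\ZZ\Delta\to\ZZ$ with $f(\alpha)>0$ and $f\geq0$ on $P$. Indeed, some $f(\beta_i)$ is then negative, and so $\beta_i\notin P$.

\np
Suppose first that $e$ is even or that $[e,e]\neq0$, and put $x=e$ or $x=[e,e]$ accordingly. Then $x$ is a root vector of $\fg_{\bar0}$, so it belongs to an $\fsl_2$-triple $(x,h,y)$ with $h\in\fh$, and $\alpha(h)$ equals $2$ or $1$. For $\beta\in P$ the space $\fg^\beta$ is killed by $\ad x$. Thus $\beta(h)$ is a highest weight of the finite dimensional $\fsl_2$-module $\fg$, and is non-negative. We take $f(\beta)=\beta(h)$.

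\np
In the remaining case $e$ is odd and $(\ad e)^2=\frac12\ad[e,e]=0$. We claim that $P$ is parabolic. The centralizer of $e$ is a subalgebra, so $(P+P)\cap\Delta\subset P$ by \eqref{bracket}. If $\beta\in\Delta$ and $-\beta\notin P$, then $\beta-\alpha\in\Deo$, and \eqref{bracket} gives
\[
[e,\fg^\beta]=[e,[e,\fg^{\beta-\alpha}]]=0.
\]
So $\beta\in P$, which proves the claim. By Lemma \ref{parabolic}, $P=\{\beta\in\Delta\mid f(\beta)\geq0\}$ for some $f$, and $f(\alpha)>0$ because $-\alpha\notin P$.
\end{proof}

\np
We now pass to sums that vanish only after restriction to $\ft$. Since $\fh\subset\fm$, every $\fm$-submodule $M$ of $\fg_\mu$, $\mu\in R$, is a sum of root spaces. We call the corresponding roots the {\it weights} of $M$.

\begin{proposition}\label{lift}
Suppose that $\ft=\fz(\fm)$. Let $\mu\in R$, let $M$ be a nonzero $\fm$-submodule of $\fg_\mu$, and let $\beta_1,\dots,\beta_r$ be roots, not necessarily distinct, with
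\[
\mu+\pi(\beta_1)+\dots+\pi(\beta_r)=0.
\]
Then $\alpha+\beta_i\in\Deo$ for some weight $\alpha$ of $M$ and some $i$.
\end{proposition}

\begin{proof}
For any weight $\alpha$ of $M$, the sum $\alpha+\beta_1+\dots+\beta_r$ lies in $\ZZ\Delta\cap\ker\pi$, which is $\ZZ\Delta_\fm$ by Corollary \ref{adapted}(ii). So there is a relation
\begin{equation}\label{relation}
\alpha+\beta_1+\dots+\beta_r+\gamma_1+\dots+\gamma_n=0,\qquad n\geq0,\quad\gamma_j\in\Delta_\fm.
\end{equation}
Choose $\alpha$ and the relation so that $n$ is as small as possible. Suppose that some $\alpha+\gamma_j$ is in $\Deo$. It restricts to $\mu\neq0$, so it is a root, and by \eqref{bracket} it is a weight of $M$. Using it in place of $\alpha$ would shorten the relation. Hence no $\alpha+\gamma_j$ is in $\Deo$, and Lemma \ref{zero} applied to \eqref{relation} gives the result.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec-proof}

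\np
Throughout the proof, $\beta$ is an arbitrary root over $\nu$.

\np
{\bf (i)} Let $M$ be a nonzero submodule of $\fg_\nu$. Proposition \ref{lift}, applied to $M$ and the single root $-\beta$, gives a weight $\alpha$ of $M$ with $\beta-\alpha\in\Deo$. Since $\pi(\beta-\alpha)=0$, we have
\[
\fg^\beta=[\fg^{\beta-\alpha},\fg^\alpha]\subset[\fm,M]\subset M.
\]
As $\beta$ was arbitrary, $M=\fg_\nu$.

\np
{\bf (ii)} Choose a root $\gamma$ over $\mu+\nu$. Proposition \ref{lift}, applied to $\fg_\mu$ and the roots $\beta,-\gamma$, gives a root $\alpha$ over $\mu$ such that $\alpha+\beta$ or $\gamma-\alpha$ is in $\Deo$. In the first case $[\fg^\alpha,\fg^\beta]\neq0$. In the second case $\gamma-\alpha$ is a root over $\nu$, and $[\fg^\alpha,\fg^{\gamma-\alpha}]\neq0$. Either way, $[\fg_\mu,\fg_\nu]$ is a nonzero submodule of $\fg_{\mu+\nu}$, and equality follows from (i).

\np
{\bf (iii)} We first note that if $k\geq1$ and $k\nu\in R$, then $\fg_{k\nu}$ lies in the subalgebra generated by $\fg_\nu$. Indeed, for $k\geq2$, Proposition \ref{lift} applied to $\fg_{k\nu}$ and $k$ copies of $-\beta$ shows that $(k-1)\nu\in R$. So $\fg_{k\nu}=[\fg_\nu,\fg_{(k-1)\nu}]$ by (ii), and we conclude by induction.

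\np
It now suffices to show that $\mu,\mu+k\nu\in R$ with $k\geq1$ implies $\mu+\nu\in\Ro$. We can then move along the string one step at a time, the step from $0$ to $\nu$ being trivial. Suppose that $\mu+\nu\notin\Ro$, so that $[\fg_\mu,\fg_\nu]=0$. Choose a root $\gamma$ over $\mu+k\nu$, and apply Proposition \ref{lift} to $\fg_\mu$ and the list consisting of $-\gamma$ and $k$ copies of $\beta$. As $\mu+\nu\notin\Ro$, we get a root $\alpha$ over $\mu$ with $\gamma-\alpha\in\Deo$, and therefore $k\nu\in R$. By the previous paragraph, $\fg_\mu$ commutes with $\fg_{k\nu}$. But $[\fg_\mu,\fg_{k\nu}]=\fg_{\mu+k\nu}\neq0$ by (ii), a contradiction. \qed

\begin{remark}
The only property of $\pi$ used in Proposition \ref{lift} and in (i) and (ii) is that its kernel on $\ZZ\Delta$ is generated by roots. So (i) and (ii) hold for the grading of $\fg$ by $\ZZ\Delta/L$, where $L$ is any subgroup generated by roots and $\fm$ is the component of degree zero. The quotient may have torsion. For Lie algebras, compare the results on equal rank subalgebras in \cite[Section 3]{Ko}.
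\end{remark}

\begin{remark}
Property (R3) explains why \eqref{list} contains $\fgl(m|m)$ rather than $\fsl(m|m)$. For $m\geq4$ the latter satisfies (R1) and (R2). However, in the usual notation, its roots $\varepsilon_1-\delta_1,\dots,\varepsilon_m-\delta_m$ have sum zero, while no two of them have their sum in $\Deo$. So Lemma \ref{zero} fails for $\fsl(m|m)$.
\end{remark}

\end{document}
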